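\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title[A short proof for response solutions]
{Response solutions to strongly dissipative systems with any
frequency vector: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Wang and de la Llave on
the system $\eps x_{tt}+x_t+\eps g(x)=\eps f(\omega t)$, $x\in\R^n$, with $f$
and $g$ analytic. For any frequency vector $\omega$, the system has a locally
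unique response solution, which is analytic in $\eps$ in a cone with vertex at
the origin and tends to zero with $\eps$. The proof rests on one elementary
inequality, which keeps the symbol of the differential operator away from the
spectrum of $Dg(0)$. It uses no normal form, loses no derivatives and needs no
compactness argument. It also removes the smallness of $f$ required in the
original proof. The same inequality handles finitely differentiable and
Lipschitz nonlinearities, and an ill-posed Boussinesq equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A strongly damped mechanical system driven by a quasi-periodic force is
expected to have a motion with the frequencies of the force. Such a motion is
called a response solution. The standard model is
\begin{equation}\label{ode}
x_{tt}+\frac1\eps\,x_t+g(x)=f(\omega t),\qquad x\in\R^n,
\end{equation}
where $\eps$ is small, $\omega\in\R^d$, and $f$ is defined on
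$\T^d=(\R/2\pi\Z)^d$. An infinite-dimensional counterpart is the damped
Boussinesq equation
\begin{equation}\label{pde}
u_{tt}+\frac1\eps\,u_t-\beta u_{xxxx}-u_{xx}=(u^2)_{xx}+f(\omega t,x),
\qquad x\in\T,\quad \beta>0,
\end{equation}
whose initial value problem is ill-posed.

Wang and de la Llave \cite{WL} studied both models with no arithmetic
condition on $\omega$. Their main theorem concerns \eqref{ode} with analytic
$f$ and $g$. Our purpose is to give a simpler proof of it. The complete
argument consists of Sections~\ref{sec:spaces} and~\ref{sec:analytic}.

\subsection{Remarks on the literature}
Two methods have been used for \eqref{ode}. The first expands the solution in a
series whose terms are indexed by trees. It was applied under Diophantine,
Bryuno and weaker conditions on $\omega$ in \cite{GBD05,GBD06,CFG}. For real
$\eps$, the arithmetic conditions were removed by Gentile and Vaia \cite{GV}
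when $n=1$, and by Gentile, Mazzoccoli and Vaia \cite{GMV} for gradient systems
near a nondegenerate minimum. These two papers allow forcing of any size.

The second method, due to Calleja, Celletti and de la Llave \cite{CCL} (see
\cite{CCCL} for PDEs), applies the contraction principle near an approximate
solution. Wang and de la Llave dispensed with the approximate solution, and
with it the arithmetic conditions. They allow complex $\eps$, non-gradient $g$
and Jordan blocks in $Dg(0)$. Their paper is the closest to this one, and it
contains the only earlier proof of the theorem that we know. That proof assumes
that $f$ is small \cite[Sections 1.2 and 5.3]{WL}, although the statement does
not.

\subsection{The method of this paper}
We keep the function spaces and the fixed point equation
$U=R_\eps(f-N(U))$ of \cite{CCL,WL}. Here $R_\eps$ inverts the linear part of
the equation and $N$ is the nonlinear part of $g$. We regard the symbol of
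$R_\eps$ as the resolvent $(A-z)^{-1}$ of the fixed matrix $A=Dg(0)$, evaluated
at a moving point $z$. A two-line computation (Lemma~\ref{lem:key}) shows that
$z$ stays away from the spectrum of $A$. This has three consequences.
\begin{enumerate}
\item $R_\eps$ is bounded uniformly in $\eps$. This replaces the Jordan normal
form and the case analysis of \cite[Section 5.1]{WL}.
\item $R_\eps$ is holomorphic in operator norm, by Cauchy's estimates. This
replaces the termwise differentiation of \cite[Section 5.2]{WL}, which loses
derivatives, and the appendix lemma that recovers them.
\item $R_\eps f\to0$ as $\eps\to0$, by dominated convergence. This replaces both
the smallness of $f$ and the compactness argument of \cite[Section 5.3]{WL}.
\end{enumerate}
Lemma~\ref{lem:key} is a complex version of a scalar bound for real $\eps$ from
\cite[Lemma 2.2]{CFG}. The idea behind (3) is the classical one of averaging
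\cite[Chapter V]{Hale}. For \eqref{ode} it appears in \cite{GV,GMV}, as a
splitting into low and high modes inside the tree estimates.

\subsection{Organization}
Section~\ref{sec:form} sets up the fixed point problem and
Section~\ref{sec:spaces} treats the function spaces. The results for
\eqref{ode} are stated in Section~\ref{sec:results}, and the main theorem is
proved in Section~\ref{sec:analytic}. Sections~\ref{sec:finite}
and~\ref{sec:pde} apply the same argument to the other results of \cite{WL}.
They are not needed for the main theorem.

\section{The formulation for equation \eqref{ode}}\label{sec:form}

\subsection{Preliminaries}
As in \cite{WL}, we assume throughout that $k\cdot\omega\ne0$ for all
$k\in\Z^d\setminus\{0\}$. Every quasi-periodic function can be written with
such an $\omega$, after lowering $d$ if necessary. The main hypothesis is the
following.

\medskip
\noindent$\mathbf H$: The function $f$ has mean zero, $g(0)=0$, and the
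eigenvalues of $A=Dg(0)$ are real and nonzero.
\medskip

We write $N(x)=g(x)-Ax$. The parameter $\eps$ ranges over the open double cone
\[
S(\kappa,\eps_0)=\{\eps\in\C:\ |\operatorname{Re}\eps|>\kappa|\eps|,\ \
|\eps|<\eps_0\},\qquad 0<\kappa<1 .
\]

\subsection{Hull functions and the fixed point problem}
A response solution has the form $x(t)=U(\omega t)$, where the hull function
$U$ satisfies
\begin{equation}\label{hull}
\eps(\omega\cdot\partial_\theta)^2U+(\omega\cdot\partial_\theta)U+\eps g(U)
=\eps f .
\end{equation}
We understand \eqref{hull} in the sense of distributions on $\T^d$. For
analytic $U$ this is the classical sense. Dividing by $\eps$ and taking Fourier
coefficients, we see that \eqref{hull} is equivalent to
\[
\bigl(A-z_\eps(k\cdot\omega)\bigr)\widehat U_k=\widehat f_k-\widehat{N(U)}_k
\quad(k\in\Z^d),\qquad\text{where}\quad z_\eps(a)=a^2-\frac{\ii a}{\eps}.
\]
Proposition~\ref{prop:R} will show that the matrices on the left are invertible
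for $\eps\in S(\kappa,1)$. Let $R_\eps$ be the Fourier multiplier with symbol
$(A-z_\eps(k\cdot\omega))^{-1}$. Then \eqref{hull} is equivalent to
\begin{equation}\label{fix}
U=T_\eps(U):=R_\eps\bigl(f-N(U)\bigr).
\end{equation}

\section{Function spaces}\label{sec:spaces}

\subsection{Choice of spaces}
Let $\rho,m\ge0$ and $|k|=|k_1|+\dots+|k_d|$. The Hilbert space $H^{\rho,m}$
consists of the functions $U=\sum_k\widehat U_ke^{\ii k\cdot\theta}$, with
values in $\C^n$ or in $\C$, for which
\[
\|U\|^2=\sum_{k\in\Z^d}w_k^2\,|\widehat U_k|^2<\infty,
\qquad w_k=e^{\rho|k|}(1+|k|^2)^{m/2}.
\]
For $\rho>0$ these functions are holomorphic in the strip
$\max_j|\operatorname{Im}\theta_j|<\rho$. For $\rho=0$ we obtain the Sobolev
space $H^m$. We write $B_r$ for the closed ball $\|U\|\le r$. A multiplier
whose symbol is bounded by $M$ has norm at most $M$ on each of these spaces.

\subsection{Products and compositions}
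The next two lemmas are standard. We prove them for completeness.

\begin{lemma}\label{lem:alg}
If $m>d/2$, there is $K>0$ such that $\sup|u|\le K\|u\|$ and
$\|uv\|\le K\|u\|\,\|v\|$ for all scalar $u,v\in H^{\rho,m}$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
$\sum_ke^{\rho|k|}|\widehat u_k|\le c\|u\|$, where
$c^2=\sum_k(1+|k|^2)^{-m}<\infty$. In particular $\sup|u|\le c\|u\|$. Since
$1+|k+l|^2\le4\max(1+|k|^2,1+|l|^2)$, we have
\[
w_{k+l}\le2^m\bigl(w_k\,e^{\rho|l|}+e^{\rho|k|}\,w_l\bigr).
\]
Young's inequality $\ell^2*\ell^1\subset\ell^2$ now gives the product estimate
with $K=2^{m+1}c$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $m>d/2$, and let $N$ be holomorphic near $0\in\C^n$ with $N(0)=0$ and
$DN(0)=0$. For each $\eta>0$ there is $r>0$ such that $U\mapsto N(U)$ maps
$B_r$ into $H^{\rho,m}$ with Lipschitz constant at most $\eta$. If
$\eps\mapsto V_\eps\in B_r$ is holomorphic, so is $\eps\mapsto N(V_\eps)$.
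\end{lemma}

\begin{proof}
Write $N(x)=\sum_{|\alpha|\ge2}N_\alpha x^\alpha$. For $U,V\in B_r$, changing
one factor at a time and using Lemma~\ref{lem:alg} gives
$\|U^\alpha-V^\alpha\|\le|\alpha|(Kr)^{|\alpha|-1}\|U-V\|$. The Taylor series of
$N$ converges absolutely near $0$, so for small $r$
\[
\sum_{|\alpha|\ge2}|\alpha|\,|N_\alpha|\,(Kr)^{|\alpha|-1}\le\eta .
\]
Hence $\sum N_\alpha U^\alpha$ converges in $H^{\rho,m}$, uniformly on $B_r$,
and is $\eta$-Lipschitz there. Its sum is $N(U)$, because norm convergence
implies pointwise convergence. The last assertion holds because products and
uniform limits of holomorphic functions are holomorphic.
\end{proof}

\section{Statement of the main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $\rho>0$, $m>d/2$ and $0<\kappa<1$. Let $f\in H^{\rho,m}$, let $g$ be
holomorphic near $0\in\C^n$, and assume $\mathbf H$. Then there are
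$r,\eps_0>0$ with the following properties.
\begin{enumerate}
\item For each $\eps\in S(\kappa,\eps_0)$, equation \eqref{hull} has exactly
one solution $U_\eps$ in $B_r\subset H^{\rho,m}$.
\item The map $\eps\mapsto U_\eps$ is holomorphic from $S(\kappa,\eps_0)$ to
$H^{\rho,m}$.
\item $\|U_\eps\|\to0$ as $\eps\to0$ in $S(\kappa,\eps_0)$. Thus the map
extends continuously to $\eps=0$, with $U_0=0$.
\end{enumerate}
If $f$ and $g$ are real for real arguments and $\eps$ is real, then $U_\eps$ is
real on $\T^d$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains the main theorem of \cite{WL} (Theorem~7
there). That theorem is stated for $m>d$, with analyticity in $\eps$ for
$m>d+2$, on the sets
\[
\Omega(\sigma,\mu)=\{\eps:\ \operatorname{Re}\eps\ge\mu|\operatorname{Im}\eps|,
\ \ \sigma\le|\eps|\le2\sigma\}
\]
with $\mu$ large and $\sigma$ small. We have
$\Omega(\sigma,\mu)\subset S(\kappa,\eps_0)$ whenever
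$\kappa<\mu/\sqrt{1+\mu^2}$ and $2\sigma<\eps_0$, so every $\mu>0$ is allowed.

Uniqueness refers to a ball independent of $\eps$, as it does in the proof in
\cite{WL}. It cannot hold in the whole space: for $g(x)=x-x^2$ and $f=0$, both
$U=0$ and $U=1$ solve \eqref{hull}.
\end{remark}

In the next two theorems, $\eps$ and all functions are real.

\begin{theorem}\label{thm:sob}
Let $m>d/2$ be an integer, $f\in H^m$ and $g\in C^{m+1}(\R^n,\R^n)$, and assume
$\mathbf H$. There are $r,\eps_0>0$ such that, for $0<|\eps|<\eps_0$, equation
\eqref{hull} has exactly one solution $U_\eps$ in $B_r\subset H^m$. It tends to
$0$ as $\eps\to0$. For $\eps\neq0$, the map $\eps\mapsto U_\eps$ is locally
Lipschitz, and it is $C^l$ if $g\in C^{m+l+1}$, $l\ge1$.
\end{theorem}

\begin{theorem}\label{thm:low}
Let $A$ be a real matrix with real nonzero eigenvalues. There is $\eta>0$ such
that the following holds if $g(x)=Ax+N(x)$ and $\operatorname{Lip}(N)\le\eta$
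on $\R^n$. For $f\in L^2$ and $0<|\eps|<1$, equation \eqref{hull} has exactly
one solution $U_\eps\in L^2$, and $\eps\mapsto U_\eps$ is locally Lipschitz. If
$f\in H^1$, then $U_\eps\in H^1$.
\end{theorem}

In place of the last assertion, \cite{WL} obtains $U_\eps\in H^s$ for all
$s<1$, assuming in addition that $g\in C^{1+\mathrm{Lip}}$.

\section{Analytic case: Proof of Theorem~\ref{thm:main}}\label{sec:analytic}

\subsection{Estimates on the operator $R_\eps$}

\begin{lemma}\label{lem:key}
For $\eps\in S(\kappa,1)$ and $a,\lambda\in\R$,
\begin{equation}\label{key}
|\lambda-z_\eps(a)|\ \ge\ \kappa\,
\max\Bigl\{\frac{|a|}{|\eps|},\ \sqrt{1+|\lambda|}-1\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $y=|\lambda-z_\eps(a)|/\kappa$. The imaginary part of $\lambda-z_\eps(a)$
is $a\operatorname{Re}\eps/|\eps|^2$, so $|a|\le|a|/|\eps|\le y$. Therefore
\[
|\lambda|\le|\lambda-z_\eps(a)|+a^2+\frac{|a|}{|\eps|}\le y+y^2+y=(1+y)^2-1 .
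\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:R}
Suppose that the eigenvalues of $A$ are real and nonzero. Then $R_\eps$ is well
defined for $\eps\in S(\kappa,1)$, and on each space $H^{\rho,m}$:
\begin{enumerate}
\item[(a)] $\|R_\eps\|\le M$, where $M$ depends only on $A$ and $\kappa$;
\item[(b)] $\eps\mapsto R_\eps$ is holomorphic in operator norm;
\item[(c)] if $\widehat f_0=0$, then $\|R_\eps f\|\to0$ as $\eps\to0$ in
$S(\kappa,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{key}, all the points $z_\eps(a)$ lie in the closed set
\[
\{z\in\C:\ \operatorname{dist}(z,\operatorname{spec}A)\ge\delta\},\qquad
\delta=\kappa\min_{\lambda\in\operatorname{spec}A}
\bigl(\sqrt{1+|\lambda|}-1\bigr)>0 .
\]
On this set $(A-z)^{-1}$ is continuous and tends to $0$ at infinity. Hence it
is bounded there by some $M$.

(b) Take a disc $|\eps-\eps_1|<t$ contained in $S(\kappa,1)$. For each $k$, the
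matrix $(A-z_\eps(k\cdot\omega))^{-1}$ is holomorphic in this disc and bounded
by $M$. By Cauchy's estimates, its $j$th Taylor coefficient at $\eps_1$ is
bounded by $Mt^{-j}$, for every $k$. These coefficients thus form the symbol of
a multiplier $C_j$ with $\|C_j\|\le Mt^{-j}$. So
$R_\eps=\sum_{j\ge0}(\eps-\eps_1)^jC_j$ in the disc, with convergence in
operator norm.

(c) For $k\ne0$, inequality \eqref{key} with $\lambda=0$ shows that
$|z_\eps(k\cdot\omega)|\to\infty$. Hence every term of
\[
\|R_\eps f\|^2=\sum_{k\ne0}w_k^2\,
\bigl|(A-z_\eps(k\cdot\omega))^{-1}\widehat f_k\bigr|^2
\]
tends to $0$. The terms are bounded by $M^2w_k^2|\widehat f_k|^2$, so dominated
convergence applies.
\end{proof}

\subsection{The fixed point and its dependence on $\eps$}\label{sec:fixed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r$ from Lemma~\ref{lem:comp} with $\eta=1/(2M)$. By
Proposition~\ref{prop:R}(c), choose $\eps_0\le1$ so that
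$\|T_\eps(0)\|=\|R_\eps f\|\le r/2$ on $S(\kappa,\eps_0)$. For these $\eps$, the
map $T_\eps$ has Lipschitz constant at most $1/2$ on $B_r$, and therefore maps
$B_r$ into itself. The contraction principle gives a unique fixed point
$U_\eps\in B_r$. This proves (1).

The iterates $T_\eps^{\,j}(0)$ are holomorphic in $\eps$, by
Lemma~\ref{lem:comp}, Proposition~\ref{prop:R}(b) and induction. They satisfy
$\|T_\eps^{\,j}(0)-U_\eps\|\le2^{-j}r$, so they converge to $U_\eps$ uniformly
in $\eps$. This proves (2).

For $V\in B_r$ we have
$\|U_\eps-V\|\le\frac12\|U_\eps-V\|+\|T_\eps(V)-V\|$, that is,
\begin{equation}\label{post}
\|U_\eps-V\|\le2\,\|T_\eps(V)-V\| .
\end{equation}
Taking $V=0$ gives $\|U_\eps\|\le2\|R_\eps f\|\to0$. This proves (3).

Finally, for real data and real $\eps$, the complex conjugate of $U_\eps$ on
$\T^d$ is also a solution in $B_r$. It therefore equals $U_\eps$.
\end{proof}

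\section{Finitely differentiable case: Proofs of Theorems~\ref{thm:sob}
and~\ref{thm:low}}\label{sec:finite}

In this section $\rho=0$, $\kappa=1/2$, and $\eps$ is real. The operator
$R_\eps$ preserves real functions, because $A$ is real and
$z_\eps(-a)=\overline{z_\eps(a)}$.

\subsection{Proof of Theorem~\ref{thm:sob}}
We use Moser's composition estimate \cite{Moser}; see also
\cite[Chapter 13, Section 3]{Taylor}. Let $m>d/2$ be an integer, and let $G$ be
a $C^m$ function on $\R^n$ with $G(0)=0$. Then for each $b>0$ there is $C$ such
that $\|G(U)\|\le C\|U\|$ for all $U\in H^m$ with $\|U\|\le b$.

Now let $G\in C^{m+1}$. Apply this estimate to $DG-DG(0)$, and use
Lemma~\ref{lem:alg} in the identity
\[
G(U+V)-G(U)=\int_0^1DG(U+tV)\,V\,dt .
\]
It follows that $U\mapsto G(U)$ is Lipschitz on bounded subsets of $H^m$. If
$DG(0)=0$, its Lipschitz constant on $B_r$ is $O(r)$. If $G\in C^{m+2}$, then
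$U\mapsto DG(U)$ is itself locally Lipschitz, and the identity shows that
$U\mapsto G(U)$ is $C^1$ with derivative $V\mapsto DG(U)V$. By induction, it is
$C^l$ if $G\in C^{m+l+1}$.

Taking $G=N$, we can repeat the proofs of (1) and (3) in
Section~\ref{sec:fixed}. Next, \eqref{post} with $V=U_{\eps'}$ gives
\begin{equation}\label{lip}
\|U_\eps-U_{\eps'}\|\le2\,\|R_\eps-R_{\eps'}\|\,\|f-N(U_{\eps'})\| .
\end{equation}
So $U_\eps$ is locally Lipschitz in $\eps$, by Proposition~\ref{prop:R}(b). If
$g\in C^{m+l+1}$, then $(\eps,U)\mapsto U-T_\eps(U)$ is $C^l$. Its derivative
in $U$ is invertible on $B_r$, since $\|DT_\eps\|\le1/2$ there. By the implicit
function theorem, the continuous family of zeros $U_\eps$ is $C^l$. \qed

\subsection{Proof of Theorem~\ref{thm:low}}
Take $\eta=1/(2M)$. Then $T_\eps$ is a contraction of all of $L^2$, with
constant $1/2$. This gives existence and uniqueness, and \eqref{lip} gives the
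dependence on $\eps$. Both $R_\eps$ and $N$ commute with translations in
$\theta$. Hence \eqref{post} with $V=U_\eps(\cdot+h)$ gives
\[
\|U_\eps(\cdot+h)-U_\eps\|_{L^2}\le2M\,\|f(\cdot+h)-f\|_{L^2}.
\]
If $f\in H^1$, the right side is $O(|h|)$, and so $U_\eps\in H^1$. \qed

\section{Results for PDEs}\label{sec:pde}

\subsection{Formulation and statement}
Substituting $u(t,x)=U(\omega t,x)$ in \eqref{pde} gives
\begin{equation}\label{hullpde}
(\omega\cdot\partial_\theta)^2U+\frac1\eps(\omega\cdot\partial_\theta)U
-\beta U_{xxxx}-U_{xx}=(U^2)_{xx}+f .
\end{equation}
Let $X$ be the space of scalar functions in $H^{\rho,m}(\T^{d+1})$ with mean
zero in $x$. Let $\bar f(x)$ denote the mean of $f$ in $\theta$.

\begin{theorem}\label{thm:pde}
Let $\rho\ge0$, $m>(d+1)/2$ and $0<\kappa<1$, and assume that $\beta^{-1/2}$ is
not an integer. There are $r,\delta>0$ such that, for every $f\in X$ with
$\|\bar f\|\le\delta$, there is $\eps_0>0$ with the following properties. For
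$\eps\in S(\kappa,\eps_0)$, equation \eqref{hullpde} has exactly one solution
$U_\eps\in X$ with $\|U_\eps\|\le r$. This solution is holomorphic in $\eps$.
As $\eps\to0$, it converges in $X$ to a function $U_0(x)$, which vanishes if
$\bar f=0$.
\end{theorem}

The proof in \cite[Section 7]{WL} takes all of $f$ to be small, while we
restrict only $\bar f$. The conclusion $U_\eps\to0$ stated there requires
$\bar f=0$, as one sees by averaging \eqref{hullpde} in $\theta$.

\subsection{Proof of Theorem~\ref{thm:pde}}
On the mode $e^{\ii(k\cdot\theta+jx)}$, the left side of \eqref{hullpde} acts as
multiplication by $\lambda_j-z_\eps(k\cdot\omega)$, where
$\lambda_j=j^2-\beta j^4$. The numbers $(\sqrt{1+|\lambda_j|}-1)/j^2$, $j\ne0$,
are positive and tend to $\sqrt\beta$ as $|j|\to\infty$. So \eqref{key} gives a
constant $M$ such that
\[
\frac{j^2}{|\lambda_j-z_\eps(k\cdot\omega)|}\le M\qquad
\text{for } j\ne0,\ k\in\Z^d,\ \eps\in S(\kappa,1).
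\]
Let $R_\eps$ now be the multiplier with symbol
$(\lambda_j-z_\eps(k\cdot\omega))^{-1}$ for $j\ne0$ and symbol $0$ for $j=0$.
Put $Q_\eps=R_\eps\partial_x^2$. Both operators map $H^{\rho,m}(\T^{d+1})$ into
$X$ with norm at most $M$. The proofs of Proposition~\ref{prop:R}(b) and (c)
show that both are holomorphic in $\eps$ and that $R_\eps(f-\bar f)\to0$.

On $X$, equation \eqref{hullpde} is equivalent to
$U=T_\eps(U):=R_\eps f+Q_\eps(U^2)$. Take $K$ from Lemma~\ref{lem:alg} for
$\T^{d+1}$, and set $r=1/(4KM)$ and $\delta=r/(4M)$. Then $T_\eps$ has
Lipschitz constant at most $2KMr=1/2$ on the ball of radius $r$, and
\[
\|T_\eps(0)\|\le M\delta+\|R_\eps(f-\bar f)\|\le r/2
\]
for small $\eps$. Existence, uniqueness and holomorphy follow as in
Section~\ref{sec:fixed}.

The map $V\mapsto R_\eps\bar f+Q_\eps(V^2)$ is likewise a contraction of the
set of functions in the ball that depend only on $x$. On this set it does not
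involve $\eps$, because $z_\eps(0)=0$. Let $U_0$ be its fixed point, which is
$0$ if $\bar f=0$. Then \eqref{post} with $V=U_0$ gives
$\|U_\eps-U_0\|\le2\|R_\eps(f-\bar f)\|\to0$. \qed

\end{document}
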